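# A Short Proof of Optimal Prescreening in All-Pay Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller who can predict valuations may let only the most promising bidders compete. Sun, Sun, Yan and Wu (2025) prove that an all-pay auction should admit exactly two bidders when predictions are perfect, and all bidders when they are uninformative. We give a one-page proof of this theorem from two incentive constraints and one ratio of binomial sums. The proof computes no posterior density and takes no derivative of a strategy. It also gives more: under perfect predictions, each additional admission strictly lowers the expected payment of every positive type. Admitting two bidders remains optimal when the seller also chooses a reserve price, but can fail to be optimal when the reserve is fixed.

> *"No amount of bargaining power is as valuable to the seller as attracting one extra bona fide bidder."* (Bulow and Klemperer, 1996)

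## 1 Introduction

Many competitions begin with a shortlist. Design contests invite a few firms, and funding agencies request full proposals from a few applicants. Since effort is spent whether or not it wins, such competitions are modeled as all-pay auctions. A shorter list means fewer payers, but it also changes what each of them believes about her rivals.

Sun et al. (2025) study this trade-off for a seller who ranks $m$ bidders by predicted valuation and admits the top $n$. Their central result, Theorem 4, is that $n=2$ is uniquely optimal under a perfect predictor and $n=m$ is optimal under a null predictor. Their proof derives the posterior density of the admitted valuations, its marginals and its largest order statistic. It then expresses revenue through incomplete beta functions and signs the difference between consecutive values of $n$ by differentiating three times.

We work instead with a single quantity, the probability $J_n(v)$ that a bidder with valuation $v$ is admitted. Let $G$ be the distribution of her strongest rival's valuation. Two incentive constraints show that her expected payment, counted before she learns whether she is admitted, is
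$$
\int_0^v x\,\frac{J_n(v)}{J_n(x)}\,dG(x).
$$
The admitted number enters only through $J_n(v)/J_n(x)$, and a one-line identity shows that this ratio decreases in $n$. The complete proof consists of Section 3 and Appendices B.1 and B.2, and it relies on no earlier result.

We also give short proofs of the companion results of Sun et al. (2025) on the equivalent game and the revenue ranking, and we correct their extension to reserve prices. None of this is needed for the main theorem.

**Related Works.** The perfect-predictor model is due to Sun et al. (2024), who find the equilibrium strategy, characterize when it exists, and maximize the highest bid. Liu et al. (2025) allow general prize structures and identify the normalizing term of the posterior with the binomial sum $J_n$. They report that, for total effort, it never helps to admit more than one contestant beyond the number of prizes. With one prize, this is again the optimality of two bidders. Both papers reach the equilibrium through explicit joint posterior densities, which we avoid. We have compared our argument with the belief and equilibrium analysis of Liu et al. (2025) but not with their appendix, and we claim no priority for the final comparison step. Liu et al. (2026) show that total effort does not depend on the size of the shortlist once the admission cutoff is disclosed.

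Our tools are classical. Bounding payment increments by two incentive constraints is the method of Myerson (1981). Lemma 1 is the familiar reversed hazard rate ordering of consecutive order statistics (Shaked and Shanthikumar, 2007, Chapter 1), which we prove directly. The payment formula can be read as an instance of the linkage principle (Milgrom and Weber, 1982; Krishna and Morgan, 1997).

**Organization.** Section 2 describes the model and Section 3 the admission probabilities. Section 4 contains the main theorem. Sections 5 and 6 treat the revenue ranking and reserve prices, and Section 7 closes. Appendix A treats the equivalent game, and Appendix B contains the proofs.

## 2 Model Setup

One item is offered to $m\ge2$ risk-neutral bidders. Bidder $i$ privately knows her valuation $V_i\in[0,1]$, and the seller privately sees a signal $S_i\in[0,1]$. The pairs $(V_i,S_i)$ are i.i.d., and their joint law is the *predictor*. The marginal distributions $F$ of $V_i$ and $F_S$ of $S_i$ have strictly positive densities, and $f$ denotes that of $F$. The predictor is *perfect* if $F_S(S_i)=F(V_i)$, and *null* if $S_i$ is independent of $V_i$.

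The seller commits to a number $n\in\{2,\dots,m\}$ and admits the $n$ bidders with the highest signals. (Ranking by $\mathbb E[V_i\mid S_i]$ with random tie-breaking gives the same game under both the perfect and the null predictor.) Admitted bidders learn who was admitted. In an all-pay auction, each of them pays her bid, and the highest bid wins.

A *symmetric and strictly monotone (SSM) equilibrium* is a strictly increasing $\sigma:[0,1]\to\mathbb R_+$ such that $\sigma(v)$ is a best response for an admitted bidder with valuation $v>0$ when her opponents use $\sigma$. Sun et al. (2025) also require $\sigma$ to be differentiable, which we do only for first-price auctions.

We write $\mathsf R^{\mathsf{AP}}(n)$, $\mathsf R^{\mathsf{FP}}(n)$ and $\mathsf R^{\mathsf{SP}}(n)$ for expected revenue in the all-pay, first-price and second-price auctions. A subscript $*$ denotes the maximum over $n$.

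## 3 Beliefs and Admission Probabilities

Let the predictor be perfect, and fix a bidder with valuation $v>0$. Let $Y$ be the highest valuation among all her $m-1$ rivals, so that $Y$ has distribution $G:=F^{m-1}$. She is admitted on the event $A_v$ that fewer than $n$ rivals have valuations above $v$. This event has probability
$$
J_n(v):=\sum_{k=0}^{n-1}\binom{m-1}{k}\,(1-F(v))^k\,F(v)^{m-1-k}. \tag{1}
$$
The function $J_n$ is continuous and positive on $(0,1]$, and $J_m\equiv1$.

By symmetry, the names of the other admitted bidders say nothing about the rivals' ordered valuations, so she need only condition on $A_v$. Since $n\ge2$, her strongest rival is always admitted. Against a strictly increasing $\sigma$, the bid $\sigma(z)$ therefore wins exactly when $Y<z$, up to a null event. Her payoff from this bid is
$$
\frac{v}{J_n(v)}\,\Pr(Y<z,\ A_v)-\sigma(z). \tag{2}
$$
This is all we need to know about beliefs.

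**Lemma 1 (Admission Ratio).** *For $2\le n<m$, the ratio $J_{n+1}/J_n$ is strictly decreasing on $(0,1]$.*

In words, an extra slot raises a weak bidder's chance of admission by a larger factor than a strong bidder's.

## 4 All-pay Auctions

### 4.1 Equilibrium Analysis

**Proposition 1 (Equilibrium Strategy).** *Under the perfect predictor, any SSM equilibrium with $n$ admitted bidders satisfies*
$$
\sigma_n(v)=\int_0^v\frac{x}{J_n(x)}\,dG(x),\qquad v\in(0,1]. \tag{3}
$$

The formula is due to Sun et al. (2024), and we derive it directly from (2). They also show that an SSM equilibrium exists exactly when the *inflated type* $\theta_n(v):=v/J_n(v)$ is non-decreasing. Our proofs do not use that characterization. By Lemma 1, if $\theta_n$ is non-decreasing, then so is $\theta_{n+1}=\theta_nJ_n/J_{n+1}$.

### 4.2 Optimal Prescreening

Under the perfect predictor, a bidder with valuation $v$ pays $\sigma_n(v)$ with probability $J_n(v)$ and nothing otherwise. Her expected payment and the seller's revenue are thus
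$$
p_n(v)=\int_0^v x\,\frac{J_n(v)}{J_n(x)}\,dG(x),
\qquad
\mathsf R^{\mathsf{AP}}(n)=m\int_0^1p_n(v)\,dF(v). \tag{4}
$$

**Theorem 1 (Optimal Prescreening in All-pay Auctions).** *Assume that the all-pay auction has an SSM equilibrium for each $n\in\{2,\dots,m\}$.*

*(i) Under the perfect predictor, $p_n(v)$ is strictly decreasing in $n$ for every $v\in(0,1]$. Hence revenue is strictly decreasing in $n$, and $n=2$ is the unique optimum.*

*(ii) Under the null predictor, revenue is strictly increasing in $n$, and $n=m$ is the unique optimum.*

This contains Theorem 4 of Sun et al. (2025), for every prior and every $m$.

Formula (4) also explains the result. Each increment of the bid function is priced by a lower type $x$, who pays it with probability $J_n(x)$. A higher type $v$ must match that increment and pays it with the larger probability $J_n(v)$. The ratio acts as a markup, and the markup is largest when admission is most selective.

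## 5 Revenue Ranking

We now allow any predictor. Let $V_{(1)}\ge V_{(2)}$ be the two highest of all $m$ valuations. Let $H(\cdot\mid v)$ be the distribution of the highest admitted opponent's valuation, as seen by an admitted bidder of type $v$, and let $h(\cdot\mid v)$ be its density. Among predictors with the same marginals, one is *more accurate* than another if its joint distribution function is pointwise at least as large.

**Proposition 2 (Second-price and First-price Auctions).**

*(i) Under truthful bidding, $\mathsf R^{\mathsf{SP}}(n)$ is non-decreasing in $n$ and in accuracy. It equals $\mathbb E[V_{(2)}]$ if $n=m$ or the predictor is perfect.*

*(ii) Suppose that, for every $n$, the first-price auction has a differentiable SSM equilibrium and*
$$
\frac{h(v\mid v)}{H(v\mid v)}\le\frac{(m-1)f(v)}{F(v)},\qquad v\in(0,1]. \tag{5}
$$
*Then $\mathsf R^{\mathsf{FP}}_*=\mathsf R^{\mathsf{FP}}(m)=\mathbb E[V_{(2)}]$.*

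**Corollary 1 (Revenue Ranking).** *Suppose that these SSM equilibria and those of the all-pay auction exist. Then $\mathsf R^{\mathsf{AP}}_*\ge\mathsf R^{\mathsf{SP}}_*$, and $\mathsf R^{\mathsf{SP}}_*=\mathsf R^{\mathsf{FP}}_*$ under (5). The perfect predictor satisfies (5) and makes the inequality strict when $m\ge3$.*

These statements are Theorems 2, 3 and 5(i) of Sun et al. (2025).

**Remark 1.** Their Theorem 5(ii), on large $m$, assumes that the functions $m(m+1)\,xF(x)^{m-1}(1-F(x))f(x)$ have a common integrable majorant. No prior satisfies this assumption. The functions tend to $0$ pointwise, while their integrals, the expected second-highest of $m+1$ draws, tend to $1$. That statement is therefore vacuous as it stands.

## 6 Extension: Reserve Prices

Let the predictor be perfect, and suppose that a bid must be at least $r$ to win. Following Sun et al. (2025, Section 7.1), consider the strategy in which types below a cutoff $\tau\in(0,1)$ bid zero and types $v\ge\tau$ bid
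$$
r+\int_\tau^v\theta_n(x)\,dG(x),\qquad\text{where } r=\theta_n(\tau)G(\tau). \tag{6}
$$

**Proposition 3 (Reserve Prices).** *Suppose that $\theta_2$ is non-decreasing. Then (6) is an equilibrium for every $n$ and $\tau$, and the following hold for these equilibria.*

*(i) For a fixed cutoff, revenue is strictly decreasing in $n$. Hence $n=2$ is optimal when the seller chooses the reserve together with $n$.*

*(ii) For $m=3$ and the fixed reserve $r=1/2$, there is such a prior under which $n=3$ earns strictly more than $n=2$.*

Part (ii) shows that Proposition 8 of Sun et al. (2025), which asserts that $n=2$ is optimal for every fixed reserve, needs to be amended.

## 7 Closing Remarks

Prescreening changes both the number of payers and their beliefs. When payments are counted before admission, the two effects combine into one ratio of admission probabilities. Under an imperfect predictor the strongest rival may be excluded, so (2) no longer applies. We leave the optimal admitted number for such predictors open.

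# Appendix

## A Auxiliary Results

The equivalent game of Sun et al. (2025, Theorem 1) is not used above, but it too has a short derivation. Fix any predictor and a set $\mathcal I$ of $n$ bidders. Let $B$ be the event that $\mathcal I$ is the admitted set, and put $\psi(v):=\Pr(B\mid V_{\mathcal I}=v)$.

**Proposition A-1 (Equivalent Game).** *The function $g(v):=\binom mn\psi(v)\prod_{i\in\mathcal I}f(v_i)$ is, up to null sets, the only symmetric density whose conditionals are the admitted bidders' beliefs. In any auction format, prescreening gives the same equilibria and the same expected payoff to the seller as an $n$-bidder auction with valuations drawn from $g$.*

## B Proofs

### B.1 Proofs for Section 3

**Proof of Lemma 1.** For $v\in(0,1)$, put $t=F(v)/(1-F(v))$. By (1),
$$
\frac{J_{n+1}(v)}{J_n(v)}=1+\frac{\binom{m-1}{n}}{\sum_{k=0}^{n-1}\binom{m-1}{k}\,t^{\,n-k}}.
$$
Every exponent $n-k$ is positive, and $t$ is strictly increasing in $v$. So the ratio is strictly decreasing on $(0,1)$, and by continuity on $(0,1]$. ∎

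### B.2 Proofs for Section 4

**Proof of Proposition 1.** Let $\sigma$ be an SSM equilibrium. Fix $0<x<y\le1$, and put
$$
\Delta:=F(y)-F(x),\qquad \varphi(v):=\frac{(m-1)\,v\,F(v)^{m-2}}{J_n(v)}.
$$

If type $y$ lowers her bid to $\sigma(x)$, she gives up the item only when $x\le Y<y$. This event has probability $G(y)-G(x)\le(m-1)F(y)^{m-2}\Delta$.

If type $x$ raises her bid to $\sigma(y)$, she gains the item whenever one rival lies in $(x,y)$ and all others lie below $x$. This event has probability $(m-1)F(x)^{m-2}\Delta$, and it is contained in $A_x$ because $n\ge2$.

Neither deviation is profitable, so (2) gives
$$
\varphi(x)\,\Delta\ \le\ \sigma(y)-\sigma(x)\ \le\ \varphi(y)\,\Delta.
$$
Sum these inequalities over ever finer partitions of $[a,v]$, where $0<a<v$. Since $\varphi$ is continuous there,
$$
\sigma(v)-\sigma(a)=\int_a^v\varphi\,dF=\int_a^v\frac{x}{J_n(x)}\,dG(x).
$$
Bidding zero guarantees a non-negative payoff, so $0\le\sigma(a)\le a$. Letting $a\downarrow0$ gives (3). ∎

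**Proof of Theorem 1.**

*Proof of (i).* For $2\le n<m$ and $0<x<v$, Lemma 1 rearranges to
$$
\frac{J_{n+1}(v)}{J_{n+1}(x)}<\frac{J_n(v)}{J_n(x)}.
$$
By (4), $p_{n+1}(v)<p_n(v)$ for every $v>0$. Hence $\mathsf R^{\mathsf{AP}}(n+1)<\mathsf R^{\mathsf{AP}}(n)$.

*Proof of (ii).* Admission is independent of valuations, so the game is an all-pay auction among $n$ i.i.d. bidders with nobody excluded. This is the case $m=n$ of (4), in which $J_n\equiv1$. Therefore
$$
\mathsf R^{\mathsf{AP}}(n)=n\int_0^1\!\!\int_0^v x\,dF^{n-1}(x)\,dF(v)=\int_0^1x\cdot n(n-1)F(x)^{n-2}(1-F(x))\,dF(x). \tag{7}
$$
This is the expected second-highest of $n$ draws from $F$. An additional draw never lowers the second-highest value and raises it with positive probability. ∎

### B.3 Proofs for Section 5

**Proof of Proposition 2.**

*Proof of (i).* Revenue is the second-highest admitted valuation. It is non-decreasing in $n$ because the admitted sets are nested. It equals $V_{(2)}$ if $n=m$ or the predictor is perfect.

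For accuracy, let $n<m$ and condition on the $(n+1)$-st highest signal being $t$. The law of this signal depends only on $F_S$. The $n$ admitted pairs are then i.i.d. draws from the predictor conditioned on $S_i>t$. The number of admitted valuations above $x$ is thus binomial with success probability
$$
\frac{1-F(x)-F_S(t)+\Pr(V_i\le x,\,S_i\le t)}{1-F_S(t)},
$$
which is non-decreasing in accuracy. So is the probability that at least two admitted valuations exceed $x$. Integrating over $t$ and $x$ proves the claim.

*Proof of (ii).* Type $v$ maximizes $H(z\mid v)(v-\sigma(z))$ at $z=v$. Hence $\sigma(v)\le v$ and
$$
\sigma'(v)=(v-\sigma(v))\,\frac{h(v\mid v)}{H(v\mid v)}.
$$
The right side of (5) is $G'/G$, so $(G\sigma)'(v)\le vG'(v)$ almost everywhere, with equality when $n=m$. A monotone, everywhere differentiable function is absolutely continuous, so we may integrate to get
$$
\sigma(v)\le\beta(v):=\mathbb E[Y\mid Y<v].
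$$
Since $\beta$ is increasing, $\mathsf R^{\mathsf{FP}}(n)\le\mathbb E[\beta(V_{(1)})]=\mathbb E[V_{(2)}]$, again with equality when $n=m$. ∎

**Proof of Corollary 1.** The predictor is irrelevant when $n=m$, so (7) gives $\mathsf R^{\mathsf{AP}}(m)=\mathbb E[V_{(2)}]$. Proposition 2 then gives the ranking. Under the perfect predictor, $H(z\mid v)=G(z)/J_n(v)$ for $z\le v$, so (5) holds with equality. Strictness follows from Theorem 1(i). ∎

### B.4 Proofs for Section 6

**Proof of Proposition 3.** By Lemma 1, every $\theta_n$ is non-decreasing. The only bids worth considering are zero and the bids (6) of types $z\ge\tau$. By (2), the bid of type $z$ gives type $v$ at most
$$
(\theta_n(v)-\theta_n(\tau))\,G(\tau)+\int_\tau^z(\theta_n(v)-\theta_n(x))\,dG(x),
$$
with equality when $z\le v$. If $v<\tau$, this is non-positive. If $v\ge\tau$, it is largest at $z=v$, where it is non-negative. So (6) is an equilibrium.

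*Proof of (i).* Type $v\ge\tau$ has expected payment
$$
\tau G(\tau)\,\frac{J_n(v)}{J_n(\tau)}+\int_\tau^vx\,\frac{J_n(v)}{J_n(x)}\,dG(x).
$$
By Lemma 1, this is strictly decreasing in $n$ for $v>\tau$. With two bidders, the seller can induce any cutoff $\tau$ by setting $r=\theta_2(\tau)G(\tau)$.

*Proof of (ii).* Write all functions in terms of the quantile $u=F(v)$, so that $G=u^2$, $J_2=1-(1-u)^2$ and $J_3=1$. For small $\delta>0$, let $\theta(u)$ equal $\delta$ on $[0,\frac34-\delta]$, equal $1$ on $[\frac34,1]$, and be linear in between. Define the prior by $F^{-1}(u)=\theta(u)J_2(u)$. It has a positive density, and $\theta_2=\theta$ and $\theta_3=\theta J_2$.

For both values of $n$, the function $\theta_nG$ is at most $\delta$ at $u=\frac34-\delta$, and at least $\frac{135}{256}>\frac12$ at $u=\frac34$. Both cutoffs therefore lie between these quantiles. Since $\theta_n\le1$, as $\delta\to0$ the bids on $[\frac34,1]$ converge uniformly to
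$$
b_2(u)=\tfrac12+\int_{3/4}^u2t\,dt,\qquad b_3(u)=b_2(u)-\int_{3/4}^u2t(1-t)^2\,dt,
$$
and the revenue from lower quantiles vanishes. Hence $\mathsf R^{\mathsf{AP}}(3)-\mathsf R^{\mathsf{AP}}(2)$ converges to
$$
3\int_{3/4}^1(b_3-J_2b_2)\,du=3\int_{3/4}^1(1-u)^2b_2(u)\,du-6\int_{3/4}^1t(1-t)^3\,dt\ \ge\ \frac1{128}-\frac3{512}>0.
$$
Any sufficiently small $\delta$ gives the required prior. ∎

### B.5 Proofs for Appendix A

**Proof of Proposition A-1.** By symmetry, $\Pr(B)=1/\binom mn$, so Bayes' rule shows that $g$ is the density of $V_{\mathcal I}$ given $B$. Bidder $i$ conditions on $B$ and $V_i$, so her belief is the corresponding conditional of $g$. Best responses, and hence equilibria, therefore agree in the two games. Given $B$, the seller's expected payoff is its expectation under $g$, whichever set $\mathcal I$ is admitted.

For uniqueness, note that $\psi(v)=\mathbb E\big[F_S(\min_{i\in\mathcal I}S_i)^{m-n}\mid V_{\mathcal I}=v\big]$ is symmetric and positive almost everywhere. Let $\tilde g$ be another symmetric density with the same conditionals, and let $a$ be the ratio of its one-dimensional marginal to that of $g$. For distinct $i,j\in\mathcal I$, we have $\tilde g(v)/g(v)=a(v_i)=a(v_j)$ almost everywhere. Thus $a$ is constant almost everywhere, and the constant is $1$ because both densities integrate to $1$. ∎
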